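\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title{Complete Photon and Axion Splitting in a Magnetic Field with Small Line Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the axion mass is negligible, a photon is a superposition of two axion-photon modes, a ``particle'' and an ``antiparticle'', which couple to a magnetic field with opposite signs. In the eikonal approximation they can be fully separated only if the field integral $\I=(g/2)\sup_\ell\int_\ell|\bB\times d\mathbf l|$, taken over straight lines, is of order one. We show that the wave equations have no such threshold. We construct smooth, static, divergence-free fields of size $R$, with $\I=O((\omega R)^{-\alpha})$ for an absolute $\alpha>0$, that send the two components of an ordinary collimated photon pulse into two prescribed directions. The failure probability is $O((\omega R)^{-2\alpha})$. The result holds in $3+1$ dimensions and to all orders in the coupling $g$. Similar fields convert the pulse entirely into axions or, for a massive axion, into any prescribed superposition of photon and axion beams. The construction starts from recent counterexamples to the Mizohata--Takeuchi conjecture. In the planar stationary problem we also show that $\I$ cannot fall faster than $(\omega R)^{-1/2}$.
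\end{abstract}

\maketitle

\section{Introduction}

The axion \cite{axion} and similar light pseudoscalars couple to two photons, and so mix with light in an external magnetic field \cite{Sikivie,RS}. Searches based on this mixing are designed around one number, the product $gBL/2$. Its square is the largest conversion probability of a relativistic particle in a weak field $B$ of length $L$.

Guendelman \cite{G} observed that in a planar geometry, and for zero axion mass, the axion and photon form a charged scalar for which $B$ acts as an electric potential. An inhomogeneous field pushes the particle and antiparticle components of a photon in opposite directions, as in the Stern--Gerlach experiment. This splitting was applied to magnetars in \cite{CG}, and it raised the question whether transverse structure can improve on the one-dimensional formula.

So far the answer has been negative. The Born probability for a wide solenoid of diameter $D$ found in \cite{GSCZ} is $\frac23(gBD/2)^2$. Redondo \cite{Redondo} found no enhancement in a constant gradient, noted that diffraction typically exceeds the splitting angle, and argued that strongly diffracting beams are very unlikely to do better. The three-dimensional treatment in \cite{MM} also obtains the conversion by integrating along rays. A known exception is the threshold enhancement for slow massive axions \cite{Adler}, which is absent at zero mass.

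In this paper we show that the splitting can be made complete, at any prescribed forward angles, while the integral of $gB$ along \emph{every} straight line tends to zero as a power of the size of the magnet. The same is true of photon-axion conversion. We use no mirrors, plasma or slow particles, and we bound all errors in the full linearized Maxwell--axion system.

The starting point comes from harmonic analysis. The Mizohata--Takeuchi conjecture (see \cite{BRV}) asserted that the overlap of a free wave with a positive weight is controlled by the line integrals of the weight. Cairo \cite{Cairo} disproved it, and Cairo, Gottlieb Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{Power} showed that it fails by a power. Those results concern specially prepared free waves, and so amount to statements about a first Born matrix element. Our contribution is to obtain from them complete scattering of a plain collimated beam, to all orders. We also use the familiar ideas of phase matching by periodic fields \cite{Sikivie,BH} and of coupled waves in thick gratings \cite{Kogelnik}.

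\section{Action and Equations of Motion}

We use the action of \cite{G},
\begin{equation}
S=\int d^4x\Bigl[-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12\partial_\mu\phi\,\partial^\mu\phi-\tfrac12m^2\phi^2-\tfrac g8\phi\,\epsilon^{\mu\nu\alpha\beta}F_{\mu\nu}F_{\alpha\beta}\Bigr].
\end{equation}
Small perturbations $\bE,\mathbf b,\phi$ of a static, externally maintained field $\bB$ obey
\begin{equation}\label{eom}
\dot\bE=\nabla\times\mathbf b+g\bB\dot\phi,\qquad \dot{\mathbf b}=-\nabla\times\bE,\qquad \ddot\phi-\nabla^2\phi+m^2\phi=-g\bB\cdot\bE .
\end{equation}
The constraints $\nabla\cdot\mathbf b=0$ and $\nabla\cdot\bE=g\bB\cdot\nabla\phi$ are preserved in time. We work with complex solutions, whose real parts are the physical fields. For $U=(\bE,\mathbf b,\dot\phi,\nabla\phi,m\phi)$ the equations take the form
\begin{equation}
\D U\equiv\bigl(i\partial_t-H(-i\nabla)-\V\bigr)U=0 .
\end{equation}
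Here $H(\bk)$ is a Hermitian matrix, affine in $\bk$, with eigenvalues $0$, $\pm|\bk|$ and $\pm\sqrt{\bk^2+m^2}$. The Hermitian matrix $\V$ sends $U$ to $(ig\bB\dot\phi,0,-ig\bB\cdot\bE,0,0)$.

The evolution is unitary in the $L^2$ norm, which is the energy norm. For an exact solution $U$ and any trial function $\tilde U$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\|U(T)-\tilde U(T)\|\le\|U(-T)-\tilde U(-T)\|+\int_{-T}^T\|\D\tilde U\|\,dt .
\end{equation}
This inequality involves no expansion in $g$.

\section{The Particle and Antiparticle Modes and the Field Integral}

For $\bk$ in the $yz$ plane, the $x$-polarized photon and the axion have the unit eigenvectors
\begin{equation}
u_\gamma=\tfrac1{\sqrt2}(\hat{\mathbf x},\hat\bk\times\hat{\mathbf x},0,0,0),\qquad
u_a=\tfrac1{\sqrt2}(0,0,1,-\bk/\Omega,im/\Omega),
\end{equation}
where $\Omega=\sqrt{\bk^2+m^2}$. If $g\bB=\beta\hat{\mathbf x}$, then for any two such wave vectors
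\begin{equation}\label{elements}
\langle u_\gamma,\V u_a\rangle=i\beta/2,\qquad\langle u_a,\V u_\gamma\rangle=-i\beta/2 .
\end{equation}
The elements between equal species vanish, and the other photon polarization decouples. For $m=0$ the particle and antiparticle of \cite{G} are $u_\pm=(u_\gamma\mp iu_a)/\sqrt2$. They do not mix, they see the potentials $\pm\beta/2$, and $u_\gamma=(u_++u_-)/\sqrt2$.

The map $(g,\phi)\to(-g,-\phi)$ is a symmetry of (\ref{eom}). The electromagnetic field that results from an incoming photon pulse is therefore even in $g$. In particular, the first-order scattered wave of \cite{G} is purely axionic, and a photon signal of splitting has to come from higher orders.

We measure the strength of a magnet by
\begin{equation}
\I=\frac g2\sup_\ell\int_\ell|\bB\times d\mathbf l| ,
\end{equation}
where $\ell$ runs over all straight lines and $g>0$. In the eikonal approximation $u_\pm$ acquire phases $e^{\mp i\Theta}$ with $|\Theta|\le\I$. The conversion probability is then at most $\I^2$, and the two outgoing waves can be orthogonal only if $\I\ge\pi/4$.

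The exact restriction we can prove is much weaker. Take $m=0$ and $\beta=\beta(y,z)$, bounded and supported in a disc of radius $R$. At frequency $\omega$ the two components have the Hamiltonians $-\nabla^2\pm\omega\beta$, with scattering matrices $S_\pm$. The free Green function satisfies $|G(r)|\le\frac14(2/\pi\omega r)^{1/2}$ \cite{Watson}. The Schur test, in polar coordinates about a point of the disc, gives
\begin{equation}
\bigl\|\,|\omega\beta|^{1/2}G\,|\omega\beta|^{1/2}\bigr\|\le\tfrac14\sqrt{2\omega/\pi}\,\sqrt{2R}\;2\pi\I=\sqrt{\pi\omega R}\;\I\equiv\mu .
\end{equation}
Let $\mathcal F$ be the restriction to the energy shell, so that $\pi\mathcal F^*\mathcal F=\mathrm{Im}\,G$. Then $\|\mathcal F|\omega\beta|^{1/2}\|^2\le\mu/\pi$. For $\mu<1$, summing the Born series gives $\|S_\pm-1\|\le2\mu/(1-\mu)$. Orthogonal outgoing states require $\|S_+-S_-\|\ge\sqrt2$, hence $\mu>1/4$, that is,
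\begin{equation}\label{lower}
\I>\tfrac14(\pi\omega R)^{-1/2}.
\end{equation}
Our main result is that a decreasing power of $\omega R$ is attained.

From now on $\omega=1$, $0\le m<1$ and $\kappa=\sqrt{1-m^2}$. A \emph{beam} $c$ is a wave vector $\bk_c$ in the $yz$ plane with $k_{cz}>0$. Its length is $1$ for photons and $\kappa$ for axions, and in both cases the group velocity is $\bk_c$. The incoming photon beam is $c=0$. Fix a smooth function $f\ne0$ supported in the unit ball, and put
\begin{align}
F(t,x,y)&=f\bigl(((x,y,0)-\bk_0t)/R\bigr),\qquad
F_c=F\Bigl(t-\frac z{k_{cz}},\,x,\,y-\frac{k_{cy}}{k_{cz}}z\Bigr),\\
P_c[u]&=k_{cz}^{-1/2}F_c\,e^{i(\bk_c\cdot\br-t)}\,u(\bk_c).
\end{align}
Thus $(\partial_t+\bk_c\cdot\nabla)F_c=0$ and $F_0=f((\br-\bk_0t)/R)$. All the pulses $P_c$ have the same norm, a constant times $R^{3/2}$.

\medskip
\noindent\textbf{Theorem.} \emph{There is an absolute constant $\alpha>0$ with the following property. Choose one of these outgoing states.}
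\begin{itemize}
\item[(a)] \emph{Splitting, $m=0$: $U_{\rm out}=(P_1[u_+]+P_2[u_-])/\sqrt2$, for any two different beams $1,2$.}
\item[(b)] \emph{Conversion, $m=0$: $U_{\rm out}=-iP_1[u_a]$, for any beam $1$.}
\item[(c)] \emph{$0<m<1$: $U_{\rm out}=\sum_jz_jP_j[u_j]$, for any finite set of different photon and axion beams and any amplitudes with $\sum_j|z_j|^2=1$.}
\end{itemize}
\emph{For every sufficiently large $R$ there is a smooth, static, divergence-free field $\bB$, supported in $|\br|\le CR$, with}
\begin{equation}\label{main1}
\I\le CR^{-\alpha},
\end{equation}
\emph{and a time $T\le CR$, such that the exact solution starting from $U(-T)=P_0[u_\gamma](-T)$ satisfies}
\begin{equation}\label{main2}
\|U(T)-U_{\rm out}(T)\|\le CR^{-\alpha}\|U\| .
\end{equation}
\emph{At $t=\mp T$ the incoming and outgoing pulses lie outside the field. The constant $C$ depends only on $f$, $m$ and the chosen beams.}
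\medskip

The initial pulse obeys the constraints up to a relative error $O(1/R)$. Deriving it from potentials removes this error and, by unitarity, does not affect (\ref{main2}). The next three sections prove the theorem.

\section{Periodic Patterns that Couple Strongly to Waves and Weakly to Rays}

For a function $w\ge0$ that is $2\pi$-periodic in two variables $\xi,\tau$, define
\begin{equation}
\|w\|_X=\sup_{\xi_0,\tau_0,v}\frac1{2\pi}\int_0^{2\pi}w(\xi_0+vs,\tau_0+s)\,ds .
\end{equation}
Write $\hat W(n,l)$ for the coefficient of $e^{i(n\xi+l\tau)}$ in a periodic function $W$.

\medskip
\noindent\textbf{Lemma.} \emph{There is an absolute $C_0$ such that, for every small $\varepsilon>0$, there are trigonometric polynomials $W$ and $w\ge|W|$, of degree at most $\varepsilon^{-C_0}$, with}
\begin{equation}\label{pattern}
\|w\|_X\le\varepsilon,\qquad\sum_n|\hat W(n,-n^2)|^2=1 .
\end{equation}

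All Fourier coefficients of $W$ and $w$ are then at most $\varepsilon$ in modulus. The second condition says that a mask $W$ couples a plane wave with unit strength to a solution of the paraxial wave equation.

We use Theorem 1.3 of \cite{Power} for an arc of a parabola, in the following form. There is $c_0>0$ such that, for all large $N$, there are a continuous weight $w_0\ge0$, supported in the disc of radius $N$ and with integral at most $1$ on every line, and a function $\varphi$ of unit norm in $L^2[-1,1]$, for which
\begin{equation}\label{MT}
\int|\mathcal E|^2w_0\,d^2X\ge N^{c_0},\qquad\mathcal E(X)=\int_{-1}^1\varphi(\nu)e^{i(\nu X_1-\nu^2X_2)}d\nu .
\end{equation}
We take $N$ to be an integer and prove the Lemma in three steps.

\emph{1. A single scatterer.} We have $\int w_0\le2N$ and $|\mathcal E|\le\sqrt2$. The set where $|\mathcal E|^2<1/N$ contributes at most $2$ to (\ref{MT}). Hence some level set $\{\mathcal A\le|\mathcal E|<2\mathcal A\}$ carries a fraction $1/(C\log N)$ of the integral. Let $V=w_0\mathcal E/|\mathcal E|$ on this set and $V=0$ elsewhere, and put $M=\int|V|$. Then
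\[
\mathcal A^2M\ge\mathcal G\equiv N^{c_0}/(C\log N),\qquad1\le M\le2N .
\]
Since $\int V\bar{\mathcal E}\ge\mathcal AM$, the Cauchy--Schwarz inequality shows that the Fourier transform of $V$ satisfies
\[
\int_{-1}^1|\hat V(\nu,-\nu^2)|^2d\nu\ge\mathcal A^2M^2\ge\mathcal GM .
\]
The integrand has derivative $O(N^3)$. With $p=N^4$ we may pass to a Riemann sum:
\begin{equation}\label{riemann}
\sum_{|n|\le p}|\hat V(n/p,-n^2/p^2)|^2\ge p\,\mathcal GM/2 .
\end{equation}

\emph{2. Periodization.} Let
\[
V_1(\xi,\tau)=(2\pi)^2p^3\sum_{j,j'\in\mathbb Z}V\bigl(p(\xi+2\pi j),\,p^2(\tau+2\pi j')\bigr).
\]
Then $\hat V_1(n,l)=\hat V(n/p,l/p^2)$, and $|V_1|$ has mean $M$. A line of slope $v$ has slope $v'=v/p$ in the $X$ plane. During one period of $\tau$ it meets at most $C(1+|v'|)$ copies of the disc, and on each of them $\int|V|\,dX_2\le(1+v'^2)^{-1/2}$. Therefore $\||V_1|\|_X\le Cp$.

Convolve $V_1$ and $|V_1|$ with the Fej\'er kernel of degree $2p^2$ in each variable, and call the results $V_2$ and $w_2$. Then $|V_2|\le w_2$, the mean of $w_2$ is $M$, and $\|w_2\|_X\le Cp$. The coefficients in (\ref{riemann}) are reduced by a factor of at most $4$.

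\emph{3. Superposition.} Let $w_3$ be the sum of $D=\lceil p/M\rceil$ independent, uniformly random translates of $w_2$. Its average on a fixed line is a sum of independent variables in $[0,Cp]$, with total mean $DM\le2p$. By Chernoff's inequality this average exceeds $C'p\log p$ with probability at most $p^{-27}$, for a suitable $C'$.

The polynomial $w_3$ has $O(p^4)$ coefficients, each at most $2p$. For $|v|\ge p^5$, termwise integration shows that every line average is at most $2p+O(1)$. For $|v|\le p^5$, the average has Lipschitz constant $O(p^7)$ in $(\xi_0,\tau_0,v)$, so it suffices to control a net of $O(p^{26})$ lines. Some choice of translates therefore gives $\|w_3\|_X\le Cp\log p$.

Let $V_3$ be the sum of the same translates of $V_2$, each with a sign. Averaging over the signs shows that, for some choice,
\[
\Sigma^2\equiv\sum_n|\hat V_3(n,-n^2)|^2\ge Dp\,\mathcal GM/32\ge p^2\mathcal G/32 .
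\]
Set $W=V_3/\Sigma$ and $w=w_3/\Sigma$. Then $\|w\|_X\le N^{-c_0/3}$ for large $N$, and the degree is at most $2N^8$. Taking $N=\lceil\varepsilon^{-3/c_0}\rceil$ proves the Lemma.

\medskip
Reference \cite{Power} is needed only for the polynomial bound on the degree. Without that bound an elementary variant of Cairo's example \cite{Cairo} suffices:
\begin{equation}\label{riesz}
w=\prod_{j=1}^N\bigl[1+\cos(n_j\xi-n_j^2\tau)\bigr],\qquad n_j=10^j .
\end{equation}
On a line of slope $v$ the $j$th factor has frequency $n_j(v-n_j)$. At most one factor has $|v|/3<n_j<3|v|$, and we bound it by $2$. The moduli of the other frequencies increase with ratio at least $5$. On expanding their product, the terms with highest index $j$ have frequency at least $100^j/2$ in modulus and total coefficient at most $2^{j-1}$. Thus $\|w\|_X\le4$, while $\hat w(n_j,-n_j^2)=1/2$. A multiple of $w$ therefore satisfies (\ref{pattern}), with $W=w$ and $\varepsilon=8/\sqrt N$.

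\section{The Magnetic Field and its Line Integrals}

Given $R$, define a small parameter $\eta$ and the scales
\begin{equation}\label{scales}
\delta=\eta^K,\qquad L=\delta^{-3},\qquad R=L/\eta^2,\qquad\lambda=\delta^{-1/2}R^{-2},
\end{equation}
where the absolute constant $K$ will be fixed at the end. We write $Q$ for any quantity bounded by $C\eta^{-C_1}$, with $C_1$ absolute and \emph{independent of $K$}. For large $K$, every expression $Q\delta^{1/6}$ below is $O(\eta)$.

Besides the beams we use two intermediate channels, a small \emph{bundle} $S$ and a large bundle $\Lambda$. Each has a forward carrier wave vector $\bk_d$ in the $yz$ plane and a pattern $(W_d,w_d)$ from the Lemma, with
\begin{equation}
\varepsilon_S=\eta^3,\qquad\varepsilon_\Lambda=\eta^3\bigl(3\varepsilon_S^{-C_0}\bigr)^{-1/2}.
\end{equation}
The degrees of both patterns are bounded by $Q$. We take $|\bk_S|=\kappa$ and $|\bk_\Lambda|=1$. For $m>0$, therefore, $S$ consists of axions and $\Lambda$ of photons.

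Let $Z_d$ and $Y_d$ be Cartesian coordinates along and across $\bk_d$ in the $yz$ plane. The pattern is evaluated at
\begin{equation}\label{coords}
\xi_d=\delta Y_d,\qquad\tau_d=\frac{\delta^2Z_d}{2|\bk_d|}+\lambda Y_d^2 .
\end{equation}
The last term bends the pattern slightly. It is needed because (\ref{pattern}) says nothing about lines of constant $\tau$. The wave profile of the bundle is
\begin{equation}
h_d=\sum_nh_{d,n}e^{i(n\xi_d-n^2\tau_d)},\qquad h_{d,n}=\hat W_d(n,-n^2).
\end{equation}
For a beam we put $h_c=1$, with only the term $n=0$. In every channel $\sum_n|h_{c,n}|^2=1$. By Cauchy--Schwarz, $\varepsilon_\Lambda\sup|h_S|\le\eta^3$.

The magnet is a plate $0\le z\le JL$ made of a fixed number $J$ of layers. Each layer joins a bundle $d$ to a channel $c$, where either $c$ is a beam, or $c=S$ and $d=\Lambda$. For $m>0$ the two must be of opposite species. In layer $j=0,\dots,J-1$ we set
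\begin{equation}\label{beta}
\beta=\frac{4\theta}L\,\varrho\Bigl(\frac zL-j\Bigr)\sqrt{k_{cz}k_{dz}}\;\mathrm{Re}\bigl[e^{i\vartheta}\Gamma\bigr],\qquad
\Gamma=W_d\,\bar h_c\,e^{i\bq\cdot\br},\quad\bq=\bk_d-\bk_c .
\end{equation}
Here $\varrho\ge0$ is smooth, supported in $(0,1)$ and of unit integral. The angle $|\theta|\le\pi/2$ and the phase $\vartheta$ are free.

The two carrier directions are fixed, independently of $R$, so that:
\begin{itemize}
\item[(i)] a bundle carrier is neither parallel nor perpendicular to the wave vector of any other channel, and $q_y\ne0$ in every layer;
\item[(ii)] in every layer and for every channel $c'$, the vectors $\bk_{c'}\pm\bq$ lie on neither of the circles $|\bk|=1$, $|\bk|=\kappa$, except for $\bk_c+\bq=\bk_d$ and $\bk_d-\bq=\bk_c$.
\end{itemize}
Generic directions satisfy these conditions. For (ii), each vector in question is either $2\bk_d-\bk_c$ or $\pm\bk_d+(\bk_{c'}\mp\bk_c)$ with $c'\ne d$. The bracket is nonzero because the channels are distinct and point forward. Each squared length is therefore a nonconstant analytic function of the direction of $\bk_d$.

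To close the field lines, choose a smooth compactly supported $\chi(x/R,y/R)$ that equals $1$ wherever some $F_c$ is nonzero in the plate. Let $\Psi$ be $\chi$ times the expression (\ref{beta}) with $\Gamma$ replaced by $\Gamma/(iq_y)$, summed over the layers. Define
\begin{equation}\label{field}
g\bB=(\partial_y\Psi,-\partial_x\Psi,0)=\chi\beta\,\hat{\mathbf x}+O(Q\delta/L).
\end{equation}
The estimate holds because $\nabla(W_d\bar h_c)=O(Q\delta)$ and $\nabla\chi=O(\delta)$ on the support. This field is smooth, compactly supported and exactly divergence free.

We now bound $\I$. We claim that on any straight segment in the region $|\br|\le CR$ of the $yz$ plane,
\begin{equation}\label{xray}
\int w_d(\xi_d,\tau_d)\,ds\le CR\,(\varepsilon_d+Q\delta^{1/6}).
\end{equation}
Along the segment $\xi_d$ is affine in the arc length $s$, and $\tau_d$ is quadratic with $|\tau_d''|\le2\lambda$. Cover the segment by pieces of length $s_0=R\delta^{1/3}$. On each piece replace $\tau_d$ by its tangent at the initial point. This changes $w_d$ by at most $Q\lambda s_0^2=Q\delta^{1/6}$. If the tangent has $|\tau_d'|\ge2\pi/s_0$, the piece contains a full period, and by (\ref{pattern}) it contributes at most $2\varepsilon_ds_0$.

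Call the remaining pieces bad. If the segment is within $45^\circ$ of the $Z_d$ axis, then $|\tau_d'|\ge\delta^2/4$ while $1/s_0\le\delta^{8/3}$, so no piece is bad. Otherwise $|\tau_d''|\ge\lambda$. The bad pieces then have total length at most $4\pi/(\lambda s_0)+s_0\le CR\delta^{1/6}$, and $w_d\le Q$ on them. This proves (\ref{xray}).

For a line in space, $|\hat{\mathbf x}\times d\mathbf l|$ is the arc length of its projection on the $yz$ plane. In each layer $|\beta|\le(C/L)\,w_d\sup|h_c|$, and $\varepsilon_d\sup|h_c|\le\eta^3$. Equations (\ref{field}) and (\ref{xray}) now give
\begin{equation}\label{Ibound}
\I\le C\,\frac RL\,(\eta^3+Q\delta^{1/6})\le C\eta+Q\delta^{1/6}.
\end{equation}

\section{The Propagation of Axions and Photons and their Complete Splitting}

We first find the resonant transitions. Apart from the slowly varying phase $l\lambda Y_d^2$, the harmonic $e^{i(n\xi_d+l\tau_d)}$ has wave vector
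\[
\bK_d(n,l)=\delta n\hat{\mathbf Y}_d+\frac{\delta^2l}{2|\bk_d|}\hat{\mathbf Z}_d ,
\]
and we put $\bK_c=0$ for a beam. Since
\begin{equation}\label{shell}
|\bk_d+\bK_d(n,l)|^2-|\bk_d|^2=\delta^2(n^2+l)+O(Q\delta^4),
\end{equation}
the modes $\bk_{d,n}=\bk_d+\bK_d(n,-n^2)$ are on shell up to $O(Q\delta^4)$. By (ii), a layer moves every mode a fixed distance off shell, except in the following two cases.

\emph{$\Gamma$ acts on the mode $n_0$ of $c$.} The term $(n,l)$ of $W_d$ and the term $n'$ of $\bar h_c$ produce
\[
\bk_d+\bK_d(n,l)+\bK_c(n_0-n',\,n'^2-n_0^2).
\]
If $n'\ne n_0$, this is off shell by at least $\delta/C$, because $\bk_d\cdot\hat{\mathbf Y}_c\ne0$. If $n'=n_0$ and $l\ne-n^2$, it is off shell by at least $\delta^2/C$, by (\ref{shell}). The remaining terms add up to $h_d\sum|h_{c,n_0}|^2=h_d$.

\emph{$\bar\Gamma$ acts on the mode $n_0$ of $d$.} The wave vectors produced are
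\[
\bk_c+\bK_c(n',-n'^2)+\bK_d(n_0-n,\,-n_0^2-l).
\]
If $n\ne n_0$, this is off shell by at least $\delta/C$, because $\bk_c\cdot\hat{\mathbf Y}_d\ne0$. If $n=n_0$ and $l\ne-n_0^2$, it is off shell by at least $\delta^2/C$, because $\bk_c\cdot\hat{\mathbf Z}_d\ne0$. The remaining terms add up to $h_c\sum|h_{d,n_0}|^2=h_c$.

So the resonant part of a layer exchanges the two profiles $h_c$ and $h_d$, including their bending phases, and does nothing else. This suggests the trial function
\begin{equation}\label{ansatz}
U_0=\sum_ck_{cz}^{-1/2}a_c(z)F_c\,e^{i(\bk_c\cdot\br-t)}\sum_nh_{c,n}e^{i(n\xi_c-n^2\tau_c)}u_c(\bk_{c,n}).
\end{equation}
For $m>0$, $u_c$ is the eigenvector of the species of channel $c$. For $m=0$ we treat the charges $\sigma=\pm1$ separately and take $u_c=u_\sigma$ in all channels. Write $\langle u_d,\V u_c\rangle=\zeta\beta/2$. By (\ref{elements}), $\zeta=\pm i$ for $m>0$ and $\zeta=\sigma$ for $m=0$. We let the amplitudes solve
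\begin{equation}\label{ode}
i\frac{da_d}{dz}=\frac{\theta\varrho}L\,\zeta e^{i\vartheta}a_c,\qquad
i\frac{da_c}{dz}=\frac{\theta\varrho}L\,\bar\zeta e^{-i\vartheta}a_d ,
\end{equation}
with the other amplitudes constant across the layer. Initially $a_0=1$ and all other amplitudes vanish. Each layer is thus a rotation by $\theta$ between two channels, with an adjustable phase.

We now choose the layers. For $m=0$ take $\vartheta=\pi/2$. A layer $[c\to d,\theta]$ then acts on the channel states by
\[
|c\rangle\to\cos\theta\,|c\rangle+\sigma\sin\theta\,|d\rangle,\qquad
|d\rangle\to\cos\theta\,|d\rangle-\sigma\sin\theta\,|c\rangle ,
\]
and $[d\to c,\theta]$ means $[c\to d,-\theta]$. For case (a) use five layers:
\begin{equation}\label{five}
[0\to\Lambda,\tfrac\pi4],\quad[0\to S,\tfrac\pi2],\quad[S\to\Lambda,\tfrac\pi4],\quad[\Lambda\to1,\tfrac\pi2],\quad[S\to2,\tfrac\pi2].
\end{equation}
The first two take $|0\rangle$ to $\sigma(|\Lambda\rangle+|S\rangle)/\sqrt2$. The third gives $|\Lambda\rangle$ for the particle and $-|S\rangle$ for the antiparticle. The last two turn these into $|1\rangle$ and $|2\rangle$.

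For case (b) use $[0\to S,\frac\pi2]$, $[S\to\Lambda,\frac\pi2]$ and $[\Lambda\to1,\frac\pi2]$. The result is $\sigma|1\rangle$, and $(u_+-u_-)/\sqrt2=-iu_a$.

For case (c), first transfer the whole input to $S$. Use one layer for each outgoing photon beam, with $\theta$ and $\vartheta$ chosen to deposit the amplitude $z_j$. Transfer the remainder to $\Lambda$ and fill the axion beams in the same way.

In all three cases the bundles are empty outside the plate. For $T$ a sufficiently large multiple of $R$, the trial function therefore equals the incoming pulse at $-T$ and $U_{\rm out}$ at $T$.

It remains to bound the error. By (\ref{field}), replacing $g\bB$ by $\beta\hat{\mathbf x}$ on the support of $U_0$ costs $O(Q\delta/L)$. After this replacement $\D U_0$ is a sum of at most $Q$ terms $\mathsf A(t,\br)e^{i(\bk\cdot\br-t)}$. The amplitudes $\mathsf A$ contain $a_c$, $F_c$, $\varrho$ and the bending phases, so differentiating one of them multiplies its bound by at most $Q\delta^{-1/2}/L$. We use the identity
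\begin{equation}\label{identity}
\D\bigl(\mathsf Ae^{i(\bk\cdot\br-t)}\bigr)=e^{i(\bk\cdot\br-t)}\Bigl[(1-H(\bk))\mathsf A+i\Bigl(\partial_t+\sum_jH_j\partial_j\Bigr)\mathsf A-\V\mathsf A\Bigr],
\end{equation}
where $H_j=\partial H/\partial k_j$. At a resonant wave vector let $\Pi$ project on the eigenvalue $\Omega(\bk)$ close to $1$. Differentiating $H\Pi=\Omega\Pi$ gives $\Pi H_j\Pi=v_j\Pi$, with $\mathbf v=\bk/\Omega$. The terms of $\D U_0$ fall into three classes.

\emph{1. Terms that can be removed.} The nonresonant terms have size $Q/L$, and $\|(1-H(\bk))^{-1}\|\le C\delta^{-2}$ at their wave vectors. The components of the resonant terms in the range of $1-\Pi$ have size $Q\delta^{-1/2}/L$, and on that range the inverse is bounded. For each such term we add $-(1-H(\bk))^{-1}\mathsf A\,e^{i(\bk\cdot\br-t)}$ to $U_0$. Call the result $\tilde U$. The additions are $O(Q\delta)$ and do not enlarge the support. By (\ref{identity}) they cancel these terms and leave new ones of size $Q\delta^{1/2}/L$.

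\emph{2. Small resonant terms.} The detuning $1-\Omega$ contributes $Q\delta^4=Q\delta/L$. The difference between $\mathbf v(\bk_{c,n})$ and $\bk_c$, acting on $a_cF_c$, contributes $Q\delta/L$. The bending phase depends only on $Y_c$, and $\mathbf v\cdot\hat{\mathbf Y}_c=O(Q\delta)$, so it contributes $Q\delta\lambda R\le Q\delta^{1/2}/L$.

\emph{3. The main resonant terms.} Since $(\partial_t+\bk_d\cdot\nabla)F_d=0$, what is left in channel $d$ is the profile of that channel multiplied by
\[
k_{dz}^{1/2}\Bigl[i\frac{da_d}{dz}F_d-\frac{\theta\varrho}L\zeta e^{i\vartheta}a_cF_c\Bigr]
=k_{dz}^{1/2}\frac{\theta\varrho}L\zeta e^{i\vartheta}a_c\,(F_d-F_c),
\]
where we used (\ref{ode}). Channel $c$ gives a similar term. In the plate $|F_d-F_c|\le CL/R$. Replacing $u_d(\bk_{d,n})$ by $u_d(\bk_d)$ costs $Q\delta/L$, so these terms are bounded by $C(|h_c|+|h_d|)/R+Q\delta/L$.

On a line parallel to $\bk_d$, the variable $\xi_d$ is constant and $\tau_d$ is affine. By Parseval's identity the mean of $|h_d|^2$ over a period is at most $2$, since only $n$ and $-n$ share a frequency. Such a line crosses the plate in a length $O(L)$, and the period is shorter than $L$. The same holds for $h_c$. The part of the plate that is illuminated has volume $O(LR^2)$, so $(|h_c|+|h_d|)/R$ has $L^2$ norm $O(\sqrt L)$ there.

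The function $\tilde U$ occupies a volume $O(R^3)$ for a time $O(R)$, and $\|U\|$ is of order $R^{3/2}$. Inserting the three estimates in (\ref{duhamel}), and adding the two charges when $m=0$, we obtain
\begin{equation}\label{error}
\frac{\|U(T)-U_{\rm out}(T)\|}{\|U\|}\le C\sqrt{\frac LR}+Q\delta^{1/2}\frac RL+Q\delta\le C\eta+Q\delta^{1/2}.
\end{equation}
Now fix $K$ so that all the quantities $Q\delta^{1/6}$ are $O(\eta)$. Since $R=\eta^{-(3K+2)}$, equations (\ref{Ibound}) and (\ref{error}) give (\ref{main1}) and (\ref{main2}) with $\alpha=1/(3K+2)$. This completes the proof.

If the elementary pattern (\ref{riesz}) is used instead, $Q$ is a larger function of $\eta$, still independent of $\delta$. Choosing $\delta$ small enough again makes both $\I$ and the error $O(\eta)$. The absence of a threshold is therefore independent of \cite{Power}, which supplies only the rate.

\section{Conclusions}

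The splitting proposed in \cite{G} can be made complete. One static field separates a collimated photon pulse into a particle beam and an antiparticle beam, each half photon and half axion, at any angle smaller than $180^\circ$. The fraction of the energy that goes anywhere else is $O((\omega R)^{-2\alpha})$. For a massive axion with $m<\omega$, any finite superposition of forward photon and axion beams in the plane can be produced.

For these fields the eikonal formula bounds the conversion probability by $\I^2=O((\omega R)^{-2\alpha})$, while the exact conversion probability in case (b) tends to one. No bound that vanishes with $\I$ can therefore hold for general magnetic fields, and the expectation of \cite{Redondo} does not extend to all of them. The reason is that the intermediate wave concentrates on a set that no straight line follows for long. Equation (\ref{lower}) shows that, in the planar stationary problem, the required field integral cannot decrease faster than a power. The best exponent remains open.

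This is a result of principle and not an experimental proposal. We have not evaluated $\alpha$, and our proof gives a very small value. The field changes sign on the scale of a wavelength and needs currents inside the beam, which we have treated as external and transparent. We have neglected vacuum birefringence and back reaction. The gain is also in the line integral and not in the peak field: by (\ref{duhamel}), an effect of order one over the time $2T$ still requires $gB_{\max}T\gtrsim1$. Nothing here changes the usual estimates for smooth laboratory magnets.

\end{document}
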